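\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assums}[thm]{Assumptions}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\Xf}{\boldsymbol X}
\newcommand{\Hf}{\boldsymbol H}
\newcommand{\ii}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
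\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\free}{\mathrm{free}}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Spectrum and pseudospectrum of Kronecker random matrices\\ on the optimal scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a Kronecker random matrix $\Xf$ we prove that the Hermitized Dyson equation determines the smallest singular value of $\Xf-\zeta$ up to an error $N^{-1/2+o(1)}$, uniformly in $\zeta\in\CC$. Thus all eigenvalues lie in the self-consistent $\eps$-pseudospectrum already for $\eps=N^{-1/2+o(1)}$, and the true and self-consistent pseudospectra agree down to this scale. The exponent $1/2$ is optimal. The result follows from a nonasymptotic bound: the spectrum of a Hermitian matrix with independent blocks of fixed size and norm at most $R$ is within Hausdorff distance $O(R\log^2N)$ of the self-consistent spectrum, for every variance profile and every block diagonal expectation.
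\end{abstract}

\section{Introduction}

The resolvent of a large Hermitian random matrix is usually close to the solution of a deterministic equation, the \emph{matrix Dyson equation} \cite{AEK}. This solution defines a probability measure $\rho$ on the real line, whose support is called the \emph{self-consistent spectrum}. A non-Hermitian matrix $\Xf$ is brought into this framework by its Hermitization
\begin{equation}\label{eq:Hzeta}
\Hf^\zeta:=\begin{pmatrix}0&\Xf-\zeta\\ \Xf^*-\bar\zeta&0\end{pmatrix},\qquad \zeta\in\CC .
\end{equation}
The $\eps$-pseudospectrum of $\Xf$ consists of those $\zeta$ for which $\Hf^\zeta$ has an eigenvalue in $[-\eps,\eps]$. Using the self-consistent spectrum of $\Hf^\zeta$ in place of its eigenvalues gives a deterministic set $\DD_\eps$, the \emph{self-consistent $\eps$-pseudospectrum}. This paper determines how accurate that replacement is.

We work with the \emph{Kronecker random matrices} of Alt, Erd\H os, Kr\"uger and Nemish \cite{AEKN}. These are linear combinations, with $L\times L$ matrix coefficients, of $N\times N$ random matrices whose entries are independent and have arbitrary variances of order at most $1/N$. The class includes linearizations of polynomials in random matrices. The main theorem of \cite{AEKN} states that $\spec(\Xf)\subset\DD_\eps$ with very high probability for every fixed $\eps>0$. It is remarked there that the proof allows $\eps=N^{-\delta}$ for a small unspecified $\delta>0$.

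Explicit exponents have since come from the theory of intrinsic freeness. For a Hermitian Gaussian matrix $H$ of dimension $d$, let $\sigma^2=\norm{\E(H-\E H)^2}$ and let $v^2$ be the norm of the covariance matrix of the entries. Bandeira, Boedihardjo and van Handel \cite{BBvH} placed $\spec(H)$ within $C(v\sigma)^{1/2}(\log d)^{3/4}$ of $\supp\rho$. Bandeira, Cipolloni, Schr\"oder and van Handel \cite{BCSvH} proved the reverse inclusion. The universality principle of Brailovskaya and van Handel \cite{BvH} extends both to sums of independent matrices of norm at most $R$, with an additional error whose main term is $R^{1/3}\sigma^{2/3}(\log d)^{2/3}$. For Kronecker matrices this gives the precision $N^{-1/4+o(1)}$ in the Gaussian case and $N^{-1/6+o(1)}$ in general. Recently, Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} obtained an upper bound on the norm of a centered Gaussian matrix whose error corresponds to $N^{-1/3+o(1)}$.

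More is known under additional structure. For polynomials in GUE matrices, outliers are excluded on the scale $N^{-1/2+o(1)}$, see \cite{Par,CGvH}. The scale $N^{-2/3+o(1)}$ is reached at regular edges of models with a lower bound on the variances \cite{AEKS}, and for the norm of quadratic polynomials in Wigner matrices \cite{FKN}. These proofs use either invariance of the ensemble or precise information on the shape of $\rho$. A general Kronecker matrix offers neither.

We prove that, under the assumptions of \cite{AEKN},
\[
\sup_{\zeta\in\CC}\big|\smin(\Xf-\zeta)-\dist(0,\supp\rho^\zeta)\big|\le N^{-1/2+o(1)},
\]
where $\rho^\zeta$ is the measure associated with $\Hf^\zeta$. The estimate is two-sided and its exponent cannot be improved in this class. It is derived from a bound for Hermitian matrices with independent blocks in which $\sigma$ does not appear at all. In \cite{BBvH} it was asked whether the error in the norm bound for Gaussian matrices can be reduced to $Cv(\log d)^{1/2}$, see also the discussion in \cite[Section 1.1]{BKNPW}. For independent blocks of fixed size and block diagonal expectation we obtain this up to a factor $(\log d)^2$, and for the whole spectrum. We do not treat the arbitrary covariances and expectations allowed in \cite{BBvH,BCSvH,BvH}.

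The proof never inverts the stability operator of the Dyson equation, which is the main source of loss in \cite{AEKN}. Instead, all errors are measured relative to the imaginary part of the solution $M$. In this norm the equation is always stable, by an inequality of Schwarz--Pick type (Section~\ref{sec:dyson}). Contraction in a hyperbolic metric was used to solve the equation in \cite{HRS}. Following Haagerup and Thorbj\o rnsen \cite{HT}, we view the expected resolvent as an exact solution with a shifted, matrix-valued spectral parameter. We show that at distance $\eta$ from the real axis the shift is $O(R^2/\eta)$, however singular $M$ may be. This gives a local law with small relative error for $\eta\ge CR\log N$ (Section~\ref{sec:hermitian}).

Such a local law is too weak to detect a single eigenvalue. We therefore switch on the randomness gradually along the characteristics of the Dyson equation. Characteristics are a standard tool for local laws \cite{HL,vSW}, and were used in \cite{HX} to confine Dyson Brownian motion on the macroscopic scale. Here they serve to follow a weighted count of the spectrum inside a gap. The key point is that the derivative of this count is bounded \emph{linearly} by the count itself, with a rate whose integral is $O(\log N)$. A count that is initially negligible thus stays negligible (Section~\ref{sec:propagation}). A deterministic version of the same flow shows that a gap of the random matrix forces $\rho$ to have negligible mass there. As in \cite{BC,BCSvH}, ultracontractivity then shows that there is no mass at all (Appendix~\ref{app:mass}).

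\subsection{Notation}

For $K\ge1$ and $N\ge2$ let $\cM:=\CC^{K\times K}\otimes\CC^{N\times N}$. We regard $X\in\cM$ as an $N\times N$ matrix with blocks $X_{ij}\in\CC^{K\times K}$. The subalgebra of block diagonal matrices is $\cD$, and $X_i:=X_{ii}$ for $X\in\cD$. The standard basis vectors and matrix units are $e_i$ and $E_{ij}$. Scalars are identified with multiples of the identity. We write $\norm{\cdot}$ for the operator norm, $\Tr$ and $\norm{\cdot}_\hs$ for the unnormalized trace and Hilbert--Schmidt norm, and $\dH$ for the Hausdorff distance.

For a positive invertible operator $P$ we set
\[
\norm{X}_P:=\norm{P^{-1/2}XP^{-1/2}} .
\]
This is the best constant in $|\scalar{u}{Xv}|\le C\scalar{u}{Pu}^{1/2}\scalar{v}{Pv}^{1/2}$. Clearly $\norm{\im X}_P\le\norm{X}_P$. If $\Phi$ is completely positive, for example a sum or an average of maps $X\mapsto B^*XB$, then the Cauchy--Schwarz inequality gives
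\begin{equation}\label{eq:CP}
\norm{\Phi[X]}_Q\le\norm{X}_P\qquad\text{whenever }\Phi[P]\le Q .
\end{equation}
Unless stated otherwise, $c,C>0$ depend only on $K$ and may change from line to line. We write $a\lesssim b$ for $a\le Cb$.

\section{Main results}

We recall the model and its Dyson equation from \cite{AEKN}.

\begin{defi}[Kronecker random matrix]
Let $X_1,\dots,X_\ell,Y_1,\dots,Y_\ell$ be independent $N\times N$ random matrices with centered entries. Suppose that $X_\mu=(x^\mu_{ij})$ is Hermitian with independent entries for $i\le j$, and that all entries of $Y_\nu=(y^\nu_{ij})$ are independent. Given deterministic $\wt\alpha_\mu,\wt\beta_\nu,\wt\gamma_\nu,\wt a_i\in\CC^{L\times L}$, we call
\[
\Xf=\sum_{\mu=1}^\ell\wt\alpha_\mu\otimes X_\mu+\sum_{\nu=1}^\ell\big(\wt\beta_\nu\otimes Y_\nu+\wt\gamma_\nu\otimes Y_\nu^*\big)+\sum_{i=1}^N\wt a_i\otimes E_{ii}
\]
a \emph{Kronecker random matrix}.
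\end{defi}

Its Hermitization \eqref{eq:Hzeta} equals $\sum_\mu\alpha_\mu\otimes X_\mu+\sum_\nu(\beta_\nu\otimes Y_\nu+\beta_\nu^*\otimes Y_\nu^*)+\sum_ia_i^\zeta\otimes E_{ii}$, where\footnote{In the arXiv version of \cite[(2.2)]{AEKN} the term $\wt\gamma_\nu^*$ is printed in the upper right corner of $\beta_\nu$. The position used here is the one that reproduces $\Hf^\zeta$. We also state explicitly the bound on $\wt\gamma_\nu$ that is implicit there.}
\[
\alpha_\mu:=\begin{pmatrix}0&\wt\alpha_\mu\\ \wt\alpha_\mu^*&0\end{pmatrix},\qquad
\beta_\nu:=\begin{pmatrix}0&\wt\beta_\nu\\ \wt\gamma_\nu^*&0\end{pmatrix},\qquad
a_i^\zeta:=\begin{pmatrix}0&\wt a_i-\zeta\\ \wt a_i^*-\bar\zeta&0\end{pmatrix}.
\]
With $s^\mu_{ij}:=\E|x^\mu_{ij}|^2$ and $t^\nu_{ij}:=\E|y^\nu_{ij}|^2$, the \emph{Hermitized Dyson equation} reads
\begin{equation}\label{eq:hermdyson}
-m_i^{-1}=z-a_i^\zeta+\sum_{k=1}^N\Big(\sum_\mu s^\mu_{ik}\alpha_\mu m_k\alpha_\mu+\sum_\nu\big(t^\nu_{ik}\beta_\nu m_k\beta_\nu^*+t^\nu_{ki}\beta_\nu^*m_k\beta_\nu\big)\Big),\qquad i=1,\dots,N.
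\end{equation}
For $\im z>0$ it has exactly one solution $m_i=m_i^\zeta(z)\in\CC^{2L\times2L}$ with $\im m_i>0$, and $(2LN)^{-1}\sum_i\Tr m_i^\zeta$ is the Stieltjes transform of a probability measure $\rho^\zeta$ \cite[Lemma 2.2]{AEKN}. For $\eps\ge0$ we compare the sets
\[
\spec_\eps(\Xf):=\{\zeta:\smin(\Xf-\zeta)\le\eps\},\qquad \DD_\eps:=\{\zeta:\dist(0,\supp\rho^\zeta)\le\eps\},
\]
where $\smin$ is the smallest singular value.

\begin{assums}\label{ass}
There are constants $\varphi_p$ and $\kappa$ with the following properties.
\begin{enumerate}[(i)]
\item (Moments) $\E|x^\mu_{ij}|^p+\E|y^\nu_{ij}|^p\le\varphi_pN^{-p/2}$ for all integers $p\ge2$ and all indices.
\item (Coefficients) All matrices $\wt\alpha_\mu,\wt\beta_\nu,\wt\gamma_\nu,\wt a_i$ have norm at most $\kappa$.
\end{enumerate}
\end{assums}

We refer to $L,\ell,\kappa$ and $(\varphi_p)$ as the \emph{model parameters}.

\begin{thm}[Pseudospectrum on the optimal scale]\label{thm:main}
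Let $\Xf$ be a Kronecker random matrix satisfying Assumptions~\ref{ass}. For all $\delta,D>0$ there is $C_{\delta,D}$, depending otherwise only on the model parameters, such that
\begin{equation}\label{eq:main}
\P\Big(\sup_{\zeta\in\CC}\big|\smin(\Xf-\zeta)-\dist(0,\supp\rho^\zeta)\big|\le\eps_N\Big)\ge1-\frac{C_{\delta,D}}{N^D},\qquad \eps_N:=N^{-1/2+\delta}.
\end{equation}
On this event $\spec(\Xf)\subset\DD_{\eps_N}$ and, simultaneously for all $\eps\ge\eps_N$,
\[
\DD_{\eps-\eps_N}\subset\spec_\eps(\Xf)\subset\DD_{\eps+\eps_N}.
\]
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item Theorem 2.4 of \cite{AEKN} is the inclusion $\spec(\Xf)\subset\DD_\eps$ for fixed $\eps>0$.
\item The lower inclusion concerns the pseudospectrum. We do not claim that the eigenvalues of a non-Hermitian $\Xf$ fill $\DD_0$. That question is studied for diagonally deformed matrices with a variance profile in \cite{AK}. For the limiting eigenvalue distribution of polynomials in random matrices see \cite{CKMYZ,Han}.
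\end{enumerate}
\end{rem}

\begin{exam}[Optimality]
Let $L=1$ and let $\Xf$ be diagonal with entries $x_i/\sqrt N$, where the $x_i$ are i.i.d., real and centered with unit variance. Then $\DD_\eps$ is the $\eps$-neighborhood of $N^{-1/2}[-2,2]$, see \eqref{eq:suppfree} below. Take $x_i=\pm e^{g_i-1}$ with independent random signs and standard Gaussians $g_i$. Assumptions~\ref{ass} hold, and $\max_i|x_i|=\exp((1+o(1))\sqrt{2\log N})$ in probability. Hence even the inclusion $\spec(\Xf)\subset\DD_\eps$ fails for $\eps=N^{-1/2}(\log N)^C$, for every $C$.

The scale $N^{-1/2}$ in \eqref{eq:main} is not caused by vanishing variances. If $\Xf$ is a GUE matrix plus $2E_{11}$, its largest eigenvalue has Gaussian fluctuations of order $N^{-1/2}$ \cite{Pec}, and so has $\smin(\Xf-10)$.
\end{exam}

We now state the Hermitian result behind Theorem~\ref{thm:main}. Let $H=A+W\in\cM$, where $A\in\cD$ is deterministic and Hermitian, and $W$ is Hermitian with independent, centered, square integrable blocks $w_{ij}$, $i\le j$. The joint law of the entries inside a block is arbitrary. Define $\cS:\cM\to\cD$ by
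\[
\cS[X]_i:=\sum_{j=1}^N\E\,[w_{ij}X_{jj}w_{ji}].
\]
Here the expectation acts only on the displayed factors $w$, also when $\cS$ is later applied to a random matrix. For $\im z>0$ let $M(z)\in\cD$ be the solution with positive imaginary part of
\begin{equation}\label{eq:dyson}
-M(z)^{-1}=z-A+\cS[M(z)],
\end{equation}
and let $\rho$ be the probability measure with Stieltjes transform $(KN)^{-1}\Tr M(z)$.

\begin{thm}[Spectrum of Hermitian matrices with independent blocks]\label{thm:herm}
Suppose that $\norm{w_{ij}}\le R$ almost surely for all $i,j$. There is a constant $C$, depending only on $K$, such that for all $\lambda\ge\log N$,
\[
\P\big(\dH(\spec(H),\supp\rho)>CR\lambda^2\big)\le e^{-\lambda}.
\]
\end{thm}

There is no further condition on the variances, and none on $\norm A$ or on $M$. Unbounded entries are covered by truncation.

\begin{coro}[Unbounded entries]\label{cor:unbounded}
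For $R>0$ let $\vartheta:=N\max_{i,j}\big(\E\norm{w_{ij}}^2\mathbf 1(\norm{w_{ij}}>R)\big)^{1/2}$. Then for $\lambda\ge\log N$,
\begin{equation}\label{eq:unbounded}
\P\big(\dH(\spec(H),\supp\rho)>C(R\lambda^2+\vartheta)\big)\le e^{-\lambda}+\P\big(\max_{i,j}\norm{w_{ij}}>R\big).
\end{equation}
In particular, if $W$ is Gaussian and the covariance matrix of its entries has norm $v^2$, then
\[
\E\,\dH(\spec(H),\supp\rho)\le Cv(\log N)^{5/2}.
\]
\end{coro}

Theorem~\ref{thm:herm} is proved in Sections~\ref{sec:hermitian} and~\ref{sec:propagation}. The other two results are deduced from it in Section~\ref{sec:nonherm}.

\section{Solution and relative stability of the Dyson equation}\label{sec:dyson}

\subsection{Representation of the solution}

Write $W=\sum_\alpha\omega_\alpha B_\alpha$ with finitely many orthonormal real random variables $\omega_\alpha$ and deterministic Hermitian $B_\alpha\in\cM$. Let $(\mathsf s_\alpha)$ be a free family of standard semicircular elements in a $C^*$-algebra with faithful tracial state $\tau$, and put $W_\free:=\sum_\alpha B_\alpha\otimes\mathsf s_\alpha$. We use two standard facts, see \cite{Leh,HT,HRS} and \cite[Section 4.1]{BBvH}. First,
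\begin{equation}\label{eq:freenorm}
\norm{W_\free}\le2\norm{\E W^2}^{1/2}.
\end{equation}
Second, for $Z\in\cM$ with $\im Z>0$, the matrix
\[
M[Z]:=(\mathrm{id}\otimes\tau)\big[(W_\free-Z)^{-1}\big]
\]
is the only solution of $-M^{-1}=Z+\E[WMW]$ with positive imaginary part.

By independence of the blocks, $\E[WXW]=\cS[X]$ for $X\in\cD$. The existence theorem of \cite{HRS}, applied in the algebra $\cD$, therefore shows that for $Z\in\cD$ the matrix $M[Z]$ lies in $\cD$. It is then the only solution with positive imaginary part of
\begin{equation}\label{eq:dysonZ}
-M^{-1}=Z+\cS[M].
\end{equation}
In particular $M(z)=M[z-A]$, and faithfulness of $\tau$ gives
\begin{equation}\label{eq:suppfree}
\supp\rho=\spec(A+W_\free).
\end{equation}
Let $\wh W$ be a second matrix of the same type on the same probability space, and let $\wh\rho$ belong to $A+\wh W$. Expanding $W$ and $\wh W$ in a common system $(\omega_\alpha)$, we obtain from \eqref{eq:freenorm} and \eqref{eq:suppfree} that
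\begin{equation}\label{eq:coupling}
\dH(\supp\rho,\supp\wh\rho)\le2\norm{\E(W-\wh W)^2}^{1/2}.
\end{equation}
The next lemma is proved in Appendix~\ref{app:mass}.

\begin{lem}[Mass near a point of the support]\label{lem:mass}
If $\norm{W_\free}\le\sqrt N$ and $0\in\supp\rho$, then $\rho([-1,1])\ge cN^{-4}$.
\end{lem}

\subsection{Stability relative to the imaginary part}

If $B$ is a bounded operator and $\im B\ge P$ with $P$ positive and invertible, then $B$ is invertible and $G=-B^{-1}$ satisfies
\begin{equation}\label{eq:ward}
\norm{P^{1/2}GP^{1/2}}\le1,\qquad \im G=G(\im B)G^*=G^*(\im B)G\le P^{-1}.
\end{equation}

\begin{lem}[Schwarz--Pick bound]\label{lem:SP}
Let $U=U^*$, $Z$ and $D$ be bounded operators with $\im Z$ positive and invertible. Put $G=(U-Z)^{-1}$ and $G_D=(U-Z-D)^{-1}$.
\begin{enumerate}[(i)]
\item If $\norm D_{\im Z}\le\delta<1$, then $\norm{G_D-G}_{\im G}\le\delta/(1-\delta)$.
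\item If $\im Z\ge1$ and $D=D^*$, then $\norm{G_D-G}_{\im G}\le\norm D+\norm D^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $G_D-G=G(D+DG_DD)G$. By \eqref{eq:ward}, $\norm{GXG}_{\im G}\le\norm X_{\im Z}$ for every $X$. In case (i), $\im(Z+D)\ge(1-\delta)\im Z$, so \eqref{eq:ward} gives $\norm{DG_DD}_{\im Z}\le\delta^2/(1-\delta)$. In case (ii) we use $\norm{G_D}\le1$.
\end{proof}

Taking $U=W_\free$ and applying \eqref{eq:CP} to $\mathrm{id}\otimes\tau$, we find
\begin{equation}\label{eq:stab}
\norm{M[Z+D]-M[Z]}_{\im M[Z]}\le\frac{\delta}{1-\delta}\qquad\text{if }\norm D_{\im Z}\le\delta<1 .
\end{equation}
This is the only stability estimate we need.

\section{Hermitian matrices with independent blocks}\label{sec:hermitian}

Theorem~\ref{thm:herm} is invariant under scaling, and we choose units in which the spectral resolution is one. Until the end of the proof in Subsection~\ref{sub:conclusion}, and in Section~\ref{sec:propagation}, we assume
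\begin{equation}\label{eq:standing}
w_{ii}=0,\qquad\norm{w_{ij}}\le R\le\frac{c_0}{\log N},
\end{equation}
with $c_0=c_0(K)$ sufficiently small. Then $\norm W\le N$, $\cS[1]\le N$ and $\norm{W_\free}\le\sqrt N$. No other constant depends on $c_0$. Since $N\le e^{c_0/R}$, any factor $CN^C$ can be absorbed into $e^{-c/R}$ by decreasing $c$.

For deterministic $Z\in\cD$ with $\im Z\ge1$ we write
\[
G:=(W-Z)^{-1},\qquad M:=M[Z],\qquad V:=\im M,\qquad \Gamma:=\im Z+\cS[V].
\]
From \eqref{eq:dysonZ} and \eqref{eq:ward} we get
\begin{equation}\label{eq:basic}
V=M\Gamma M^*=M^*\Gamma M\le\Gamma^{-1}\le1,\qquad G^*G\le\im G,\qquad GG^*\le\im G,\qquad\norm G\le1 .
\end{equation}
Let $\wh\cS[X]_i:=\sum_jw_{ij}X_{jj}w_{ji}$ be the empirical version of $\cS$. We introduce a control parameter and an event,
\[
\Lambda=\Lambda(Z):=\max_{i,j}\norm{V_i^{-1/2}(G-M)_{ij}V_j^{-1/2}},\qquad
\Xi:=\big\{\norm{\wh\cS[M]-\cS[M]}_\Gamma\le1\big\}.
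\]
Taking imaginary parts shows that
\begin{equation}\label{eq:onXi}
\cS[V]+\wh\cS[V]\le3\Gamma\qquad\text{on }\Xi .
\end{equation}

\begin{pro}[Relative local law]\label{pro:local}
For every $Z\in\cD$ with $\im Z\ge1$ we have $\P(\Lambda>1/8)+\P(\Xi^c)\le e^{-c/R}$.
\end{pro}

The proof occupies the next two subsections.

\subsection{Concentration estimates}

We begin with $\Xi$. For fixed $i$, the matrices $\chi_j=\Gamma_i^{-1/2}w_{ij}M_jw_{ji}\Gamma_i^{-1/2}$ are independent and have norm at most $R^2$. Since $M^*M\le V$, we also have $\sum_j\E\norm{\chi_j}^2\le R^2\Tr(\Gamma_i^{-1}\cS[V]_i)\le KR^2$. Bernstein's inequality for each entry of $\sum_j(\chi_j-\E\chi_j)$ yields
\begin{equation}\label{eq:Xi}
\P(\Xi^c)\le CNe^{-c/R^2}.
\end{equation}
On exceptional events we use the crude bound
\begin{equation}\label{eq:crude}
\norm{(U-Z)^{-1}-M}_V\lesssim N^2\qquad\text{for all Hermitian }U\in\cM\text{ with }\norm U\le N .
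\end{equation}
It follows from Lemma~\ref{lem:SP}(ii) for $W_\free$ with $D=W_\free-U\otimes1$, and \eqref{eq:CP}.

Let $W'$ be an independent copy of $W$ and let $\E'$ be the expectation over $W'$. For an unordered pair $e=\{i,j\}$ with $i\ne j$, let $W_e$ be the matrix that keeps only the blocks $w_{ij}$ and $w_{ji}$. Put $\Delta_e:=W'_e-W_e$ and $F^e:=F(W+\Delta_e)$ for a function $F=F(W)$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\Var F\le\sum_e\E(F-F^e)_+^2$ for real $F$. We iterate it in the manner of Gromov and Milman \cite{GM}.

\begin{lem}\label{lem:conc}
Let $F=F(W)$ be real, $a<b$ and $r>0$. Suppose that $\P(F\le a)\ge1/2$, and that
$\sum_e\E'\big[(F-F^e)_+^2\mathbf 1(F^e<b)\big]\le r^2$ on an event $\Omega_0$ determined by $W$. Then
\[
\P(F\ge b)\le2^{-\lfloor(b-a)/(2r)\rfloor}+4N^2\P(\Omega_0^c).
\]
\end{lem}

\begin{proof}
For $a\le x\le b-2r$ let $\phi=\min\{1,(F-x)_+/(2r)\}$. We have $\phi>\phi^e$ only if $F>x$ and $F^e<b$. Therefore
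\[
\tfrac12\P(F\ge x+2r)\le\P(\phi=0)\P(\phi=1)\le\Var\phi\le\tfrac14\P(F\ge x)+N^2\P(\Omega_0^c).
\]
The claim follows by iteration, starting from $x=a$.
\end{proof}

Let $\Omega:=\Xi\cap\{\Lambda\le1/2\}$. By \eqref{eq:basic}, the matrices $\Gamma^{1/2}MV^{-1/2}$ and $V^{-1/2}M\Gamma^{1/2}$ are unitary and $\norm{\Gamma^{1/2}V^{1/2}}\le1$. Hence on $\Omega$, for all $i,j$,
\begin{equation}\label{eq:onOmega}
\tfrac12V_i\le\im G_{ii}\le\tfrac32V_i,\qquad
\norm{\Gamma_i^{1/2}G_{ij}V_j^{-1/2}}+\norm{V_i^{-1/2}G_{ii}}+\norm{\Gamma_i^{1/2}G_{ii}\Gamma_i^{1/2}}\lesssim1 .
\end{equation}

\begin{lem}[Effect of resampling]\label{lem:resample}
Let $x,y\in\CC^K$ be unit vectors and $1\le k,l\le N$. At every point of $\Omega$,
\begin{align}
\sum_e\E'|F^e-F|^2&\lesssim R^2\qquad\text{for }F=\scalar{x}{V_k^{-1/2}(G-M)_{kl}V_l^{-1/2}y},\label{eq:res1}\\
\sum_e\E'|F^e-F|^2&\lesssim R^4\qquad\text{for }F=\scalar{x}{\Gamma_k^{-1/2}\cS[G]_k\,y}.\label{eq:res2}
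\end{align}
\end{lem}

It is important that \eqref{eq:res2} carries the weight $\Gamma_k^{-1/2}$ on one side only.

\begin{proof}
Consider $F=\Tr(P^*GQ)$, where $P$ and $Q$ are matrices of equal size with $KN$ rows. Let $p=G^*P$ and $q=GQ$, with block rows $p_i$ and $q_i$. We claim that on $\Omega$
\begin{equation}\label{eq:resgen}
\sum_e\E'|F^e-F|^2\lesssim R^2\norm p_\hs^2\Big(\norm q^2+\max_i\norm{\Gamma_i^{1/2}q_i}^2\Big).
\end{equation}
For $e=\{i,j\}$ we have $F^e-F=-\sum_{a,b\in e}\Tr(p_a^*\Theta_{ab}q_b)$ with $\Theta=\Delta_e-\Delta_eG^e\Delta_e$. Since $\norm\Theta\lesssim R$, the terms with $a\ne b$ contribute at most
\[
CR^2\sum_{i,j}\norm{q_jp_i^*}_\hs^2=CR^2\norm{qp^*}_\hs^2\le CR^2\norm q^2\norm p_\hs^2 .
\]
Next, $\Theta_{ii}=-d_{ij}G^e_{jj}d_{ji}$ with $d_{ij}=w'_{ij}-w_{ij}$. By Lemma~\ref{lem:SP} and \eqref{eq:onOmega},
$(G^e_{jj})^*G^e_{jj}\le\im G^e_{jj}\le2\im G_{jj}\le3V_j$. Thus
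\[
|\Tr(p_i^*\Theta_{ii}q_i)|\lesssim R\,\norm{p_i}_\hs\,\norm{V_j^{1/2}d_{ji}\Gamma_i^{-1/2}}\,\norm{\Gamma_i^{1/2}q_i}.
\]
Moreover, $\sum_j\E'\norm{V_j^{1/2}d_{ji}\Gamma_i^{-1/2}}^2\le\Tr\big(\Gamma_i^{-1}(\cS[V]+\wh\cS[V])_i\big)\le3K$ by \eqref{eq:onXi}. Summing over $i$ proves \eqref{eq:resgen}.

For \eqref{eq:res1} take the columns $P=V_k^{-1/2}x\otimes e_k$ and $Q=V_l^{-1/2}y\otimes e_l$. All norms on the right of \eqref{eq:resgen} are then bounded, by \eqref{eq:basic} and \eqref{eq:onOmega}.

For \eqref{eq:res2} put $u=\Gamma_k^{-1/2}x$, and let $P$ and $Q$ have the columns $B_\alpha(u\otimes e_k)$ and $B_\alpha(y\otimes e_k)$, indexed by $\alpha$. Then $\Tr(P^*GQ)=\scalar{u}{\cS[G]_ky}$ and $\norm Q^2=\norm{\cS[yy^*\otimes E_{kk}]}\le R^2$. On $\Omega$ we obtain
\[
\norm p_\hs^2\le\scalar{u}{\cS[\im G]_ku}\lesssim1,\qquad\norm q\le R,\qquad
\norm{\Gamma_i^{1/2}q_i}^2\le R^2\norm{\Gamma_i^{1/2}(\im G_{ii})\Gamma_i^{1/2}}\lesssim R^2 .\qedhere
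\]
\end{proof}

\subsection{Error term in the Dyson equation for the expected resolvent}

\begin{lem}[Self-improving bound]\label{lem:improve}
If $\P(\Lambda\le1/4)\ge1/2$, then $\P(\Lambda>1/8)\le e^{-c/R}$.
\end{lem}

\begin{proof}
\emph{Step 1: the event $\Omega$.} If $\Lambda^e<1/3$ for some $e$ and some value of $W'$, then Lemma~\ref{lem:SP}(i) gives $\Lambda\le\Lambda^e+4R(1+\Lambda^e)\le1/2$. Choose $x,y,k,l$, depending on $W$, such that $\Lambda=|F|$ for the function $F$ in \eqref{eq:res1}. Then $(\Lambda-\Lambda^e)_+\le|F-F^e|$. Thus Lemma~\ref{lem:conc} applies to $\Lambda$ with $a=1/4$, $b=1/3$, $r=CR$ and $\Omega_0=\Xi$. Together with \eqref{eq:Xi} it gives
\[
\P(\Omega^c)\le e^{-c/R}.
\]
All random variables below are bounded by a fixed power of $N$, trivially or by \eqref{eq:crude}. Hence $\Omega^c$ contributes $O(R^4)$ to their expectations, and we will not mention it again.

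\emph{Step 2: diagonal blocks.} Let $G^{(i)}$ be the resolvent obtained by setting the $i$-th block row and column of $W$ to zero. The Schur complement formula gives
\[
-G_{ii}^{-1}=b_i+\xi_i,\qquad b_i:=Z_i+\cS[\E G]_i,\qquad\xi_i:=\xi_i^{(1)}+\xi_i^{(2)}+\xi_i^{(3)},
\]
where
\[
\xi_i^{(1)}:=\sum_{k,l}w_{ik}G^{(i)}_{kl}w_{li}-\cS[G^{(i)}]_i,\qquad
\xi_i^{(2)}:=\cS[G^{(i)}-G]_i,\qquad
\xi_i^{(3)}:=\cS[G-\E G]_i .
\]
We claim that
\begin{equation}\label{eq:xi}
\norm{\E\xi_i}+\E\norm{\Gamma_i^{-1/2}\xi_i}^2+\E\norm{\xi_i\Gamma_i^{-1/2}}^2\lesssim R^2 .
\end{equation}
The matrix $G^{(i)}-G$ has rank at most $2K$ and norm at most $2$. The sum of the norms of its diagonal blocks is at most its trace norm, so $\norm{\xi_i^{(2)}}\le4KR^2$. The other two terms are centered, which proves the bound on $\E\xi_i$. The Efron--Stein inequality and \eqref{eq:res2} give $\E\norm{\Gamma_i^{-1/2}\xi_i^{(3)}}^2\lesssim R^4$.

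To estimate $\xi_i^{(1)}$, fix unit vectors $x,y$ and put $u=\Gamma_i^{-1/2}x$. Let $\E_i$ be the expectation over the $i$-th block row. The centered terms of the quadratic form that belong to different sets $\{k,l\}$ are orthogonal. Therefore
\[
\E_i|\scalar{u}{\xi_i^{(1)}y}|^2\le2\sum_{k,l}\E_i|\scalar{w_{ki}u}{G^{(i)}_{kl}w_{li}y}|^2
\le2R^2\scalar{u}{\cS[G^{(i)}G^{(i)*}]_iu}\le2R^2\scalar{u}{\cS[\im G^{(i)}]_iu}.
\]
On $\Omega$ we have $\cS[\im G^{(i)}]_i\le\cS[\im G]_i+4KR^2\le2\Gamma_i$. This proves the second bound in \eqref{eq:xi}. The third follows by replacing $(W,Z)$ with $(-W,-Z^*)$, which preserves $\Gamma$ and $\Omega$ and turns $\xi_i$ into $-\xi_i^*$.

Let $g_i:=-b_i^{-1}$, so that $\norm{g_i}\le1$. The identity $G_{ii}=g_i+g_i\xi_ig_i+g_i\xi_iG_{ii}\xi_ig_i$ gives
\[
\E G_{ii}=g_i+g_ih_ig_i,\qquad h_i:=\E\xi_i+\E\big[(\xi_i\Gamma_i^{-1/2})(\Gamma_i^{1/2}G_{ii}\Gamma_i^{1/2})(\Gamma_i^{-1/2}\xi_i)\big].
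\]
By \eqref{eq:onOmega} and \eqref{eq:xi}, $\norm{h_i}\lesssim R^2$. Inverting, we arrive at
\[
-(\E G_{ii})^{-1}=Z_i+D_i+\cS[\E G]_i,\qquad D_i:=h_i(1+g_ih_i)^{-1},\qquad\norm{D_i}\lesssim R^2 .
\]
Uniqueness for \eqref{eq:dysonZ} implies $\E G_{ii}=M[Z+D]_i$. Hence $\norm{\E G_{ii}-M_i}_{V_i}\lesssim R^2$ by \eqref{eq:stab}. With \eqref{eq:res1} and the Efron--Stein inequality we conclude that $\E\norm{G_{ii}-M_i}_{V_i}^2\lesssim R^2$.

\emph{Step 3: off-diagonal blocks.} For $i\ne j$ we use
\[
G_{ij}=-G_{ii}\sum_kw_{ik}G^{(i)}_{kj},\qquad G^{(i)}_{jj}=G_{jj}-G_{ji}G_{ii}^{-1}G_{ij}.
\]
On $\Omega$ we have $\norm{V_i^{1/2}G_{ii}^{-1}V_i^{1/2}}\le2$ by \eqref{eq:ward}, so the second identity gives $\im G^{(i)}_{jj}\le2V_j$. The first identity, \eqref{eq:onOmega} and independence now give
\[
\E\,\mathbf 1_\Omega\norm{V_i^{-1/2}G_{ij}V_j^{-1/2}}^2\lesssim\E\Big\lVert\sum_kw_{ik}G^{(i)}_{kj}V_j^{-1/2}\Big\rVert_\hs^2
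\le R^2\,\E\Tr\big(V_j^{-1}\im G^{(i)}_{jj}\big)\lesssim R^2 .
\]

\emph{Step 4: conclusion.} Every scalar entry $F$ of $V^{-1/2}(G-M)V^{-1/2}$ satisfies $\E|F|^2\lesssim R^2$. By \eqref{eq:res1}, Lemma~\ref{lem:conc} applies to $|F|$ with $a=CR$, $b=1/(8K)$, $r=CR$ and $\Omega_0=\Omega$. A union bound over the entries finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:local}]
We first record a continuity property. For $D\in\cD$,
\begin{equation}\label{eq:continuity}
\Lambda(Z)\le\tfrac18\quad\text{and}\quad\norm D_{\im Z}\le\tfrac1{20}\qquad\Longrightarrow\qquad\Lambda(Z+D)\le\tfrac14 .
\end{equation}
Indeed, by Lemma~\ref{lem:SP}(i) and \eqref{eq:stab}, the blocks of $G$ and $M$, normalized with $V=\im M[Z]$, change by at most $\frac1{19}\cdot\frac98$ and $\frac1{19}$. Also $\im M[Z+D]\ge\frac{18}{19}V$. Thus $\Lambda(Z+D)\le\frac{19}{18}\big(\frac18+\frac1{19}\cdot\frac98+\frac1{19}\big)=\frac14$.

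Let $\eta_k=(20/19)^k$ and $Z^{(k)}=Z+\ii(\eta_k-1)$, so that $\im Z^{(k)}\ge\eta_k$. If $\eta_k\ge20N$, then Lemma~\ref{lem:SP}(i) for $W_\free$ with $D=W_\free-W\otimes1$, together with \eqref{eq:CP}, gives $\Lambda(Z^{(k)})\le1/9$ surely. By \eqref{eq:continuity} and Lemma~\ref{lem:improve}, the bound $\P(\Lambda>1/8)\le1/2$ at $Z^{(k+1)}$ implies $\P(\Lambda>1/8)\le e^{-c/R}\le1/2$ at $Z^{(k)}$, with $c$ independent of $k$. Downward induction and \eqref{eq:Xi} complete the proof.
\end{proof}

\subsection{Spectral gaps along the characteristic flow}

Fix $T\ge2$ and let $\cR:=\{z:|\re z|\le T,\ |\im z|\le1\}$. By a \emph{matrix probability measure} we mean a measure on $\R$ with positive semidefinite values in $\cM$ and total mass equal to the identity. A holomorphic function $G$ on the upper half-plane is the Stieltjes transform $\int(y-z)^{-1}\mu(\di y)$ of such a measure if and only if $\im G\ge0$ and $-\ii\eta G(\ii\eta)\to1$ as $\eta\to\infty$.

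Let $\wt M(z)\in\cD$ be the Stieltjes transform of a deterministic matrix probability measure that vanishes on $(-T-1,T+1)$. For $t\in[0,1]$ and $x\in\R$ we define
\begin{equation}\label{eq:flow}
Z_t(z):=z-A+(1-t)\cS[\wt M(z)],\qquad\wt\Gamma(x):=1+\cS[\im\wt M(x+\ii)].
\end{equation}
A prime on a function of $z$ denotes its derivative. The gradient of a holomorphic function $\Psi$ on $\cM$ is defined by $\di\Psi=\Tr(\nabla\Psi\,\di X)$.

\begin{pro}[Propagation of gaps]\label{pro:gap}
For $t\in[0,1]$, let $G_t$ be the Stieltjes transform of a possibly random matrix probability measure $\mu_t$. Let $\Psi_t(z,X)$ be a possibly random function that is holomorphic near $\cR\times\{\norm X\le3\}$, bounded by $C_1N^2$ on this set, and real for real $z$ and Hermitian $X$. Suppose that $G_t$ and $\Psi_t$ are continuous in $t$, and that the following hold for some $q\ge0$, all $t\in[0,1]$ and all $z=x+\ii$ with $|x|\le T$.
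\begin{enumerate}[(a)]
\item $\mu_0((-T,T))=0$.
\item $\displaystyle\E\Tr\big(G_t(z)Z_t'(z)\big)-\E\Tr\big(G_0(z)Z_0'(z)\big)=\int_0^t\frac{\di}{\di x}\,\E\,\Psi_r(z,G_r(z))\,\di r$.
\item For each such $t$ and $z$, with probability at least $1-q$ we have $\norm{\nabla_X\Psi_t(z,X)}_{\wt\Gamma(x)}\le C_1$ for all $X$ with $\norm{X-G_t(z)}_{\im G_t(z)}\le2$.
\end{enumerate}
Then $\E\Tr\mu_1([-1,1])\le N^C(e^{-T/2}+q)$, where $C$ depends only on $K$ and $C_1$.
\end{pro}

We postpone the proof to Section~\ref{sec:propagation} and give two applications, one for each inclusion in Theorem~\ref{thm:herm}.

\begin{lem}[Gaps of $\rho$ are gaps of $H$]\label{lem:upper}
If $\dist(0,\supp\rho)\ge T+1$, then
\[
\P\big(\spec(H)\cap[-1,1]\ne\varnothing\big)\le N^C(e^{-T/2}+e^{-c/R}).
\]
\end{lem}

\begin{proof}
We apply Proposition~\ref{pro:gap} with $\wt M(z)=M(z)$ and
\[
G_t(z):=\big(\sqrt t\,W-Z_t(z)\big)^{-1},\qquad
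\Psi_t(z,X):=\frac14\sum_e\sum_{k\ge2}(-\sqrt t)^{k-2}\,\E'\Tr(X\Delta_e)^k-\Tr\big(X\cS[M(z)]\big).
\]
Since $\norm{\Delta_e}\le2R$ is small and $\norm{M(z)}\le1$ on $\cR$, the function $\Psi_t$ has the required general properties. We have $G_0=M$ by \eqref{eq:dyson}, which gives (a). Moreover $G_1(z)=(H-z)^{-1}$, so $\Tr\mu_1$ counts the eigenvalues of $H$. It remains to check (b) and (c).

For $Q=\sqrt tW-Z_t(z)$ we have $\partial_t\Tr(Q^{-1}\partial_zQ)=\partial_z\Tr(Q^{-1}\partial_tQ)$. For $t>0$ this reads
\[
\partial_t\Tr(G_tZ_t')=-\partial_z\Big(\frac1{2\sqrt t}\Tr(G_tW)+\Tr(G_t\cS[M])\Big).
\]
We use Stein's device of exchangeable pairs. Since $W_e$ and $W_e'$ are centered and exchangeable, and $G_t^e=(1+\sqrt tG_t\Delta_e)^{-1}G_t$,
\[
2\,\E\Tr(G_tW_e)=\E\Tr\big((G_t^e-G_t)\Delta_e\big)=-\sqrt t\sum_{k\ge2}(-\sqrt t)^{k-2}\,\E\Tr(G_t\Delta_e)^k .
\]
Summing over $e$ and integrating in $t$ proves (b).

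Fix $t$ and $z=x+\ii$. The matrix $M=M(z)$ satisfies $-M^{-1}=Z_t(z)+t\cS[M]$, so it also solves the Dyson equation of the pair $(\sqrt tW,Z_t(z))$. Put $V=\im M$ and note that $\Gamma=1+\cS[V]=\wt\Gamma(x)$. We use Proposition~\ref{pro:local} twice: the bound $\Lambda\le1/8$ for $(\sqrt tW,Z_t(z))$, and the event $\Xi$ for $(W,z-A)$. Both hold outside an event of probability $q=2e^{-c/R}$.

Write $X_{[e]}$ for the $2K\times2K$ principal submatrix of $X$ indexed by $e$. For $X$ as in (c) we have $\norm X\le3$ and $\norm{(X-M)_{[e]}}_{V_{[e]}}\le\frac14+2\cdot\frac54\le3$. By \eqref{eq:basic}, both $V_{[e]}^{-1/2}X_{[e]}$ and $X_{[e]}V_{[e]}^{-1/2}$ then have norm at most $4$. Consequently
\[
\Theta_e:=\frac12(X-M)_{[e]}+\frac14\sum_{k\ge3}k(-\sqrt t)^{k-2}X_{[e]}(\Delta_eX_{[e]})^{k-2}
\qquad\text{satisfies}\qquad\norm{\Theta_e}_{V_{[e]}}\lesssim1 .
\]
For $B\in\cD$ we have $\sum_e\E'\Delta_eB\Delta_e=\cS[B]+\wh\cS[B]$. With $B=M$ this gives
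\[
\nabla_X\Psi_t(z,X)=\frac12\big(\wh\cS[M]-\cS[M]\big)+\sum_e\E'\Delta_e\Theta_e\Delta_e .
\]
On $\Xi$ the first term has $\Gamma$-norm at most $1/2$. The second has bounded $\Gamma$-norm by the Cauchy--Schwarz inequality, because $\sum_e\E'\Delta_eV\Delta_e\le3\Gamma$ by \eqref{eq:onXi}. This proves (c).
\end{proof}

The second application is deterministic.

\begin{lem}[Approximate gaps are gaps of $\rho$]\label{lem:lower}
Let $T\ge C\log N$ with $C$ sufficiently large. Let $\wt M(z)\in\cD$ be the Stieltjes transform of a matrix probability measure that vanishes on $(-T-5,T+5)$. Suppose that
\begin{equation}\label{eq:approx}
\norm{\wt M(z)-M(z)}_{\im M(z)}\le\tfrac14\qquad\text{for }|\re z|\le T,\ \im z\in\{1,5\}.
\end{equation}
Then $0\notin\supp\rho$.
\end{lem}

\begin{proof}
With $Z_t$ from \eqref{eq:flow}, we set
\[
G_t(z):=(\mathrm{id}\otimes\tau)\big[(\sqrt t\,W_\free-Z_t(z))^{-1}\big],\qquad
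\Psi_t(z,X):=\tfrac12\Tr(X\cS[X])-\Tr\big(X\cS[\wt M(z)]\big).
\]
Then $G_t\in\cD$ solves $-G_t^{-1}=Z_t+t\cS[G_t]$, and $G_1=M$. The map $\mathcal L[X]=G_t^{-1}XG_t^{-1}-t\cS[X]$ is symmetric for the bilinear form $\Tr(XY)$. Differentiating the equation gives $\mathcal L[G_t']=Z_t'$ and $\mathcal L[\partial_tG_t]=\cS[G_t-\wt M]$ for $t>0$. Hence
\[
\partial_t\Tr(G_tZ_t')=\Tr\big(G_t'\,\cS[G_t-\wt M]\big)-\Tr\big(G_t\,\cS[\wt M']\big)=\frac{\di}{\di z}\Psi_t(z,G_t(z)),
\]
which is (b).

Let $z$ be as in \eqref{eq:approx} and $V=\im M(z)$. The matrix $M(z)$ solves the Dyson equation of $\sqrt tW$ at $Z_t^\circ:=z-A+(1-t)\cS[M(z)]$. By \eqref{eq:CP}, $\norm{Z_t(z)-Z_t^\circ}_{\im Z_t^\circ}\le1/4$. Thus \eqref{eq:stab} gives $\norm{G_t-M}_V\le1/3$, and with \eqref{eq:approx} we get
\begin{equation}\label{eq:comparable}
\tfrac12\im\wt M(z)\le\im G_t(z)\le2\im\wt M(z).
\end{equation}
In particular $\norm{X-\wt M}_{\im\wt M}\lesssim1$ for $X$ as in (c). Since $\nabla_X\Psi_t=\cS[X-\wt M]$, condition (c) follows from \eqref{eq:CP}, with $q=0$.

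For (a) it suffices to show that $Z_0(x)$ is invertible for $x\in(-T,T)$. In that case $G_0=-Z_0^{-1}$ extends analytically to this interval with Hermitian values. Suppose instead that $Z_0(x)u=0$ with $u\ne0$, and put $B=Z_0'(x)=1+\cS[\wt M'(x)]$. Letting $\eta\downarrow0$ in $u=-G_0(x+\ii\eta)Z_0(x+\ii\eta)u$ gives $\mu_0(\{x\})Bu=u$. On the other hand, $x$ has distance at least $5$ from the support of the measure of $\wt M$. Therefore
\[
\im\wt M(x+\ii)\le\wt M'(x)\le\tfrac25\im\wt M(x+5\ii),\qquad\im Z_0(x+5\ii)\ge\tfrac52B .
\]
Using \eqref{eq:comparable} at both heights, and then \eqref{eq:ward}, we obtain
\[
\mu_0(\{x\})\le\im G_0(x+\ii)\le\tfrac85\im G_0(x+5\ii)\le\tfrac{16}{25}B^{-1}.
\]
Testing against $Bu$ yields $\scalar{u}{Bu}\le\frac{16}{25}\scalar{u}{Bu}$, a contradiction.

Proposition~\ref{pro:gap} now gives $\rho([-1,1])\le N^Ce^{-T/2}$. By Lemma~\ref{lem:mass} and the choice of $T$, this excludes $0\in\supp\rho$.
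\end{proof}

\subsection{Proof of Theorem~\ref{thm:herm}}\label{sub:conclusion}

Deleting the blocks $w_{ii}$ moves $\spec(H)$ by at most $R$, and moves $\supp\rho$ by at most $2R$ by \eqref{eq:coupling}. So we may assume $w_{ii}=0$. After rescaling we may also assume $R=1/T$, where $T:=C_2\lambda$ with a large constant $C_2=C_2(K)$. Then \eqref{eq:standing} holds, and it suffices to show that $\dH(\spec(H),\supp\rho)\le T+6$ with probability at least $1-e^{-\lambda}$. Both sets lie in $I:=\spec(A)+[-N,N]$. Since $A$ is arbitrary, Lemmas~\ref{lem:upper} and~\ref{lem:lower} apply around any $E\in\R$ in place of $0$.

Apply Lemma~\ref{lem:upper} at the $O(N^2)$ integers $E$ with $\dist(E,I)\le1$ and $\dist(E,\supp\rho)\ge T+1$. Outside an event of probability $N^Ce^{-cT}$, every eigenvalue of $H$ is then within $T+2$ of $\supp\rho$.

Conversely, choose a $1$-net $\mathcal N\subset\supp\rho$ with $O(N^2)$ points. We use Proposition~\ref{pro:local} on a grid of mesh $1/20$, followed by \eqref{eq:continuity}. Outside an event of probability $CN^2Te^{-cT}$, we have $\Lambda(z-A)\le1/4$ whenever $\dist(\re z,\mathcal N)\le T$ and $\im z\in\{1,5\}$. Fix a realization of $H$ with this property, and let $\wt M(z)$ be the block diagonal part of $(H-z)^{-1}$. It satisfies \eqref{eq:approx} around every $E\in\mathcal N$. If $H$ had no eigenvalue in $(E-T-5,E+T+5)$, Lemma~\ref{lem:lower} would give $E\notin\supp\rho$, which is false. Hence every point of $\supp\rho$ is within $T+6$ of $\spec(H)$.

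As $\lambda\ge\log N$, the two exceptional probabilities add up to at most $e^{-\lambda}$ when $C_2$ is large. \qed

\section{Propagation of gaps: Proof of Proposition~\ref{pro:gap}}\label{sec:propagation}

In this section constants may also depend on $C_1$. Let $f(z):=1/\cosh(z/2)$. Then $|f(z)|+|f'(z)|\lesssim e^{-|\re z|/2}$ for $|\im z|\le1$, and $f(y)\ge e^{-|y|/2}$ for $y\in\R$. We will derive a Gronwall inequality for
\[
\phi(t):=\E\int_{(-T,T)}f(y)\Tr\big(Z_t'(y)\mu_t(\di y)\big).
\]
Note that $Z_t'(y)\ge1$ on $(-T,T)$ and $\norm{Z_t'}+\norm{Z_t''}\lesssim N$ on $\cR$. By (a), $\phi(0)=0$.

\medskip
\emph{Step 1: contour representation.} Define
\[
J[g]:=\frac1\pi\im\int_{-T}^Tg(x+\ii)\,\di x .
\]
Let $b$ be holomorphic near $\cR$ and real on the real axis. Let $\norm b_*$ be the maximum of $|b|$ on the two vertical sides of $\cR$. Moving the contour to the real axis gives, for all $y\in\R$,
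\begin{equation}\label{eq:contour}
|J[b]|\le\norm b_*,\qquad J\Big[\frac{b(z)}{y-z}\Big]=b(y)\mathbf 1(|y|<T)+O\big(\norm b_*+\norm{b'}_*\big).
\end{equation}
To see that the second error is uniform in $y$, note that the side at $T$ contributes a multiple of $\re\int_0^1b(T+\ii\eta)(y-T-\ii\eta)^{-1}\di\eta$. Replacing $b(T+\ii\eta)$ by the real number $b(T)$ costs at most $\norm{b'}_*$, and $\int_0^1|\re(y-T-\ii\eta)^{-1}|\,\di\eta\le\pi/2$. The side at $-T$ is treated in the same way, and the cases $y=\pm T$ follow by continuity.

Write $\mu_t(\di y)=P(y)\Tr\mu_t(\di y)$ with $P(y)\ge0$ of trace one. Apply \eqref{eq:contour} to $b(z)=f(z)\Tr(Z_t'(z)P(y))$ and integrate in $y$. This gives
\[
\phi(t)=J\big[f\,\E\Tr(G_tZ_t')\big]+O(N^2e^{-T/2}).
\]
By (b), $\phi(0)=0$ and an integration by parts in $x$,
\begin{equation}\label{eq:phi}
\phi(t)=-\int_0^t\E\,J\big[f'(z)\Psi_r(z,G_r(z))\big]\,\di r+O(N^2e^{-T/2}).
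\end{equation}

\emph{Step 2: removing the analytic part.} We split $G_r=G_r^{\mathrm{loc}}+G_r^{\mathrm{an}}$, where
\[
G_r^{\mathrm{loc}}(z):=\int\frac{\mu_r(\di y)}{\sinh(y-z)},\qquad
G_r^{\mathrm{an}}(z):=\int\Big(\frac1{y-z}-\frac1{\sinh(y-z)}\Big)\mu_r(\di y).
\]
For real $u$ we have $|\sinh(u\pm\ii)|^2=\sinh^2u+\sin^21$, and therefore
\begin{equation}\label{eq:kernel}
\frac1{|\sinh(u\pm\ii)|}\le\min\Big\{\frac2{1+u^2},\,Ce^{-|u|}\Big\}.
\end{equation}
The function $1/u-1/\sinh u$ is holomorphic for $|\im u|<\pi$. By the maximum principle it is bounded by $3$ for $|\im u|\le1$. So $G_r^{\mathrm{an}}$ is holomorphic near $\cR$, has norm at most $3$ on $\cR$, and is Hermitian on the real axis. The first bound in \eqref{eq:contour} gives
\[
J\big[f'(z)\Psi_r(z,G_r^{\mathrm{an}}(z))\big]=O(N^2e^{-T/2}).
\]
Hence we may subtract $\Psi_r(z,G_r^{\mathrm{an}}(z))$ from $\Psi_r(z,G_r(z))$ in \eqref{eq:phi}.

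Let $z=x+\ii$ with $|x|\le T$. The first bound in \eqref{eq:kernel} and the Cauchy--Schwarz inequality show that $\norm{G_r^{\mathrm{loc}}(z)}_{\im G_r(z)}\le2$. Thus (c) applies on the whole segment from $G_r(z)$ to $G_r^{\mathrm{an}}(z)$. We also have $|\Tr(BP)|\le\norm B_Q\Tr(QP)$ for $P\ge0$ and $Q>0$. On the event in (c) we therefore obtain
\begin{equation}\label{eq:linear}
\big|\Psi_r(z,G_r(z))-\Psi_r(z,G_r^{\mathrm{an}}(z))\big|\lesssim\int e^{-|x-y|}\Tr\big(\wt\Gamma(x)\mu_r(\di y)\big).
\end{equation}
The complementary event contributes $O(N^2q)$ to the expectation of the left side.

\medskip
\emph{Step 3: closing the inequality.} Comparing Poisson kernels gives $\wt\Gamma(x)\le(1+|x-y|)^2\,\wt\Gamma(y)$. Furthermore,
\[
\int_\R e^{-|x|/2}e^{-|x-y|}(1+|x-y|)^2\,\di x\lesssim e^{-|y|/2}.
\]
Inserting \eqref{eq:linear} into \eqref{eq:phi}, we find
\[
\phi(t)\lesssim N^2(e^{-T/2}+q)+\int_0^t\E\int_\R e^{-|y|/2}\Tr\big(\wt\Gamma(y)\mu_r(\di y)\big)\,\di r .
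\]
Since $\wt\Gamma\le1+N$, the region $|y|\ge T$ contributes $O(N^2e^{-T/2})$. For $|y|<T$ we have $\im\wt M(y+\ii)\le\wt M'(y)$ and $0\le\cS[\wt M'(y)]\le N$. As $Z_r'=1+(1-r)\cS[\wt M']$, it follows that
\[
\wt\Gamma(y)\le1+\cS[\wt M'(y)]\le\frac{3\,Z_r'(y)}{1-r+N^{-1}} .
\]
Altogether,
\[
\phi(t)\le CN^2(e^{-T/2}+q)+C\int_0^t\frac{\phi(r)}{1-r+N^{-1}}\,\di r .
\]
The function $\phi$ is bounded and $\int_0^1(1-r+N^{-1})^{-1}\di r=\log(N+1)$. Gronwall's lemma gives $\phi(1)\le N^C(e^{-T/2}+q)$. Since $Z_1'=1$ and $f\ge1/2$ on $[-1,1]$, the proposition follows. \qed

\section{Unbounded entries and proof of Theorem~\ref{thm:main}}\label{sec:nonherm}

\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
Let $\wh w_{ij}$ be the centered version of $w_{ij}\mathbf 1(\norm{w_{ij}}\le R)$, so that $\norm{\wh w_{ij}}\le2R$. Then $w_{ij}-\wh w_{ij}$ is the centered version of $w_{ij}\mathbf 1(\norm{w_{ij}}>R)$. Hence $\norm{\E(W-\wh W)^2}\le\vartheta^2$, and $\norm{W-\wh W}\le\vartheta$ on the event $\max_{i,j}\norm{w_{ij}}\le R$. Now \eqref{eq:unbounded} follows from \eqref{eq:coupling} and Theorem~\ref{thm:herm} for $A+\wh W$.

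In the Gaussian case every scalar entry has variance at most $v^2$. For $R=Cv\sqrt\lambda$ with $C$ large we have $\P(\norm{w_{ij}}>R)\le e^{-4\lambda}$, and so $\vartheta\lesssim v$ by the Cauchy--Schwarz inequality. Thus $\dH(\spec(H),\supp\rho)\le Cv\lambda^{5/2}$ with probability at least $1-2e^{-\lambda}$. Integrating over $\lambda\ge\log N$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constants may now depend on the model parameters, $\delta$ and $D$. We may assume that $\delta<1/2$ and that $N$ is large. With $K=2L$ we have $\Hf^\zeta=A^\zeta+W$, where $A^\zeta=\sum_ia_i^\zeta\otimes E_{ii}$ and
\[
w_{ij}=\sum_\mu x^\mu_{ij}\alpha_\mu+\sum_\nu\big(y^\nu_{ij}\beta_\nu+\overline{y^\nu_{ji}}\,\beta_\nu^*\big).
\]
These blocks are centered and independent for $i\le j$.

Equation \eqref{eq:hermdyson} differs from \eqref{eq:dyson} only in that it omits the terms containing $\E(y_{ii}^\nu)^2$ or its conjugate. Let $W^\circ$ be obtained from $W$ by multiplying each $y^\nu_{ii}$ by an independent uniform phase. Then \eqref{eq:hermdyson} is exactly the Dyson equation of $A^\zeta+W^\circ$, and $\norm{\E(W-W^\circ)^2}\lesssim1/N$. By \eqref{eq:coupling}, the two self-consistent spectra are within distance $O(N^{-1/2})$.

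We apply \eqref{eq:unbounded} with $R=N^{-1/2+\delta/2}$ and $\lambda=(D+8)\log N$. By Assumptions~\ref{ass}, both $\vartheta$ and $\P(\max_{i,j}\norm{w_{ij}}>R)$ decay faster than any power of $N$. Recall that $\smin(\Xf-\zeta)=\dist(0,\spec(\Hf^\zeta))$, and set
\[
F(\zeta):=\smin(\Xf-\zeta)-\dist(0,\supp\rho^\zeta).
\]
We conclude that $\P(|F(\zeta)|>\eps_N/2)\lesssim N^{-D-8}$ for each $\zeta\in\CC$. By \eqref{eq:suppfree}, $F$ is $2$-Lipschitz. A union bound over a grid of mesh $1/N$ shows that, with probability $1-O(N^{-D})$,
\begin{equation}\label{eq:disc}
\norm\Xf\lesssim N\qquad\text{and}\qquad|F(\zeta)|\le\eps_N/2+O(1/N)\quad\text{for all }|\zeta|\le N^3 .
\end{equation}

It remains to treat $|\zeta|>N^3$. The operator $A^\zeta+W^\circ_\free$ is the Hermitization of $\Xf_\free-\zeta$, for an operator $\Xf_\free$ that does not depend on $\zeta$ and has norm $O(1)$. For any bounded operator $U$, any unit vector $u$ and $r\ge2\norm U$,
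\[
\norm{(U-re^{\ii\theta})u}=r-\re\big(e^{-\ii\theta}\scalar{u}{Uu}\big)+O(\norm U^2/r),
\]
and $\norm{(U-re^{\ii\theta})^*u}$ has the same expansion. We take the infimum over $u$ for $U=\Xf$ and for $U=\Xf_\free$. On the event \eqref{eq:disc} this gives $F(re^{\ii\theta})=F(N^3e^{\ii\theta})+O(1/N)$ for all $r\ge N^3$, which proves \eqref{eq:main}. The inclusions follow from the definitions of $\spec_\eps(\Xf)$ and $\DD_\eps$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:mass}}\label{app:mass}

We use Bo\.zejko's form of the Haagerup inequality, see \cite{Boz} and \cite[Theorem 5.3.4]{BS}: an element $p$ of the $j$-th chaos of a free semicircular family satisfies $\norm p\le(j+1)\tau(p^*p)^{1/2}$. We sum over $j\le k$ and over matrix entries. Every polynomial $P$ of degree at most $k$ in $(\mathsf s_\alpha)$ with coefficients in $\cM$ then satisfies
\begin{equation}\label{eq:haagerup}
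\norm P\le(k+1)^{3/2}\big((\Tr\otimes\tau)(P^*P)\big)^{1/2}.
\end{equation}

Let $H_\free=A+W_\free$. Fix a smooth function $\chi:\R\to[0,1]$ supported in $[-1,1]$ with $\chi(0)=1$, and write $\chi(x)=\int\wh\chi(t)e^{\ii tx}\di t$. By \eqref{eq:suppfree}, $\norm{\chi(H_\free)}=1$. Iterating Duhamel's formula around $e^{\ii tA}$ gives $e^{\ii tH_\free}=\sum_{j\ge0}U_j(t)$, where $U_j(t)$ is a polynomial of degree at most $j$ and $\norm{U_j(t)}\le(|t|\sqrt N)^j/j!$. This bound does not involve $A$. With $t_0=k/(6\sqrt N)$ we set
\[
P:=\int_{-t_0}^{t_0}\wh\chi(t)\sum_{j\le k}U_j(t)\,\di t .
\]
We have $\sum_{j>k}(k/6)^j/j!\le2^{-k}$, and $\wh\chi$ decays rapidly. Hence
\[
\delta:=\norm{\chi(H_\free)-P}\lesssim2^{-k}+t_0^{-6}\lesssim N^3k^{-6}.
\]
Since $(\Tr\otimes\tau)(\chi(H_\free)^2)\le KN\rho([-1,1])$, inequality \eqref{eq:haagerup} gives
\[
1-\delta\le(k+1)^{3/2}(KN)^{1/2}\big(\rho([-1,1])^{1/2}+\delta\big).
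\]
Take $k=C_3N$ with a large integer $C_3=C_3(K)$. The terms containing $\delta$ then add up to at most $1/2$, and we obtain $\rho([-1,1])\ge cN^{-4}$. \qed

\end{document}
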